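\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,natbib}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ub}{\underline{u}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How Many Samples Does It Take to Sell Data Optimally?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the information pricing problem of \citet{bbs}, in which a monopolist offers a menu of statistical experiments to a buyer who has one of $n$ private types and must take one of $m$ actions. The state space may be huge, and the seller can access the prior only by sampling it.

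\citet{li} showed that a linear program on $\widetilde O(m\min\{n^2/\varepsilon^2,1/\varepsilon^4\})$ sampled states yields an exactly incentive-compatible menu whose revenue is within $\varepsilon$ of optimal. We prove that $\widetilde O(m^{3/2}/\varepsilon^2)$ samples suffice for the same algorithm. The rate $1/\varepsilon^2$ is therefore attainable with only polylogarithmic dependence on the number of types. We also prove a lower bound for every algorithm that, like theirs, is incentive compatible and makes recommendations that the buyer is willing to follow. Together, these results determine the sample complexity of such algorithms up to logarithmic factors: it is $\frac{m}{\varepsilon^2}\min\{n^2,\varepsilon^{-2},\sqrt m\}$.
\end{abstract}

\section{Introduction}

A firm that owns a large data set has customers who want it for different reasons. It can usually earn more by offering several partial views of the data, at different prices, than by selling the whole. \citet{bbs} gave a general model of this problem. An unknown {\bf state} determines the payoff of each {\bf action} open to a buyer, the buyer's {\bf type} is private, and the products are statistical {\bf experiments} about the state.

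An optimal menu solves a linear program with variables for every state \citep{cv}, which is too large when the state is a high-dimensional data set. \citet{li} solve the program only on the realized state and $K-1$ further samples from the prior. Their menu is exactly incentive compatible for every $K$. With $n$ types and $m$ actions, their main theorem shows that it loses at most $\varepsilon$ in revenue, with probability $1-\delta$, for
\begin{equation}\label{eq:old}
K=O\left(\min\left\{\frac{n^2}{\varepsilon^2},\frac1{\varepsilon^4}\right\}m\log\frac{mn}{\delta}\right).
\end{equation}
Their lower bound is $\Omega(\log(1/\delta)/\varepsilon^2)$. The gap is widest when there are many types, as when every origin--destination pair in a road network is a potential buyer of traffic data. It arises because a violation of size $\gamma$ in the incentive constraints is repaired by discounts that cost $\min\{n\gamma,\sqrt\gamma\}$.

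\subsection{Main Contributions}

We close this gap up to logarithmic factors. Throughout, $\widetilde O$ and $\widetilde\Omega$ hide powers of $\log(mn/\varepsilon\delta)$.

\medskip\noindent
{\bf 1. The Rate $1/\varepsilon^2$ for Many Types:} Our main result is a stronger guarantee for the algorithm of \citet{li}, under the same assumptions.
\begin{quote}
{\bf Theorem~\ref{thm:main} (Informal).} {\em With $\widetilde O(m^{3/2}/\varepsilon^2)$ samples, the sampled linear program gives an exactly incentive-compatible menu that is $\varepsilon$-optimal with high probability.}
\end{quote}
Apart from logarithms, this replaces the factor $\min\{n^2,\varepsilon^{-2}\}$ in \eqref{eq:old} by $\sqrt m$. For a fixed number of actions and $n\ge1/\varepsilon$, the bound falls from $\widetilde O(\varepsilon^{-4})$ to $\widetilde O(\varepsilon^{-2})$.

\medskip\noindent
{\bf 2. A Matching Lower Bound:} Theorem~\ref{thm:lb} shows that the smaller of our bound and \eqref{eq:old} is optimal in $m$, $n$ and $\varepsilon$ simultaneously. In particular, the exponent $3/2$ cannot be lowered. The theorem covers every sample-based algorithm whose menu is incentive compatible, individually rational and responsive, as that of \citet{li} is. Table~\ref{tab} summarizes the bounds.

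\begin{table}[h]
\centering
\begin{tabular}{@{}ccc@{}}
\toprule
{\bf Paper} & {\bf Samples Sufficient} & {\bf Samples Necessary}\\ \midrule
\citet{li} & $\widetilde O\big(\frac m{\varepsilon^2}\min\{n^2,\varepsilon^{-2}\}\big)$ & $\Omega(1/\varepsilon^2)$\\[3pt]
This Paper & $\widetilde O(m^{3/2}/\varepsilon^2)$ & $\widetilde\Omega\big(\frac m{\varepsilon^2}\min\{n^2,\varepsilon^{-2},\sqrt m\}\big)$*\\
\bottomrule
\end{tabular}
\caption{Samples needed for additive revenue loss $\varepsilon$. *For responsive algorithms, $n\ge2$, and $m$ at least a constant times $\log(1/\varepsilon)$. For smaller $m$, our upper bound is $\widetilde O(1/\varepsilon^2)$.}
\label{tab}
\end{table}

After reviewing related work, we set up the problem in Section~\ref{sec:prelim}. Section~\ref{sec:main} states and proves both theorems, and Section~\ref{sec:concl} concludes.

\subsection{Related Literature}

{\bf Information Pricing:}
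The model is due to \citet{bbs}. \citet{cv} began its algorithmic study, and \citet{bcvz} compare optimal menus with selling complete information. The closest work is \citet{li}. The algorithm we analyze and its incentive guarantee (Lemma~\ref{lem:ic}) are theirs, and we know of no earlier improvement on \eqref{eq:old}. Hiding the realized state among fresh samples was used for Bayesian persuasion by \citet{dx}.

{\bf Repairing Incentives:}
Discounting all prices by a common factor to absorb small errors is an idea attributed to Nisan; see \citet{bbhm}. It gives the square-root continuity of revenue studied by \citet{hn}. \citet{bps} use additive discounts to learn a menu and a signaling scheme from $\widetilde O(1/\varepsilon^3)$ samples in a different model, with one-dimensional values. We also discount, but at a different rate on each of logarithmically many layers of the sample.

{\bf Duality and Random Walks:}
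Dual solutions of revenue maximization programs are flows on the type space \citep{cdw}. \citet{bcwwx} recently treated such flows as Markov chains in their work on second-best trade. We apply to such a chain the entropy argument of \citet{bdky}, which shows that random walks from neighboring points soon have similar laws. Our way of coupling these walks is in the spirit of the filling scheme \citep{rost}.

{\bf Discrepancy:}
We reweight the sample by a real-valued version of the self-balancing walk of \citet{als}. See \citet{bn} for a related Gaussian walk, and \citet{dm} for the use of such walks to beat the Monte Carlo rate. Our analysis must also control functions that the walk does not try to balance.

\section{Preliminaries}\label{sec:prelim}

This section recalls the model and the algorithm, makes two normalizations, and defines the objects used in the proof.

\subsection{Model}

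A state $\omega\in\Omega$ is drawn from a prior $\mu$ known to the buyer. The buyer's type $i\in[n]$ is drawn from a known distribution $f$, which we treat as a row vector. Taking action $a\in\A$, where $|\A|=m$, gives utility $u(i,a,\omega)\in[0,1]$. Without information, type $i$ obtains $\ub_i=\max_a\E_{\omega\sim\mu}u(i,a,\omega)$.

An {\em experiment} $\pi$ draws a signal $s$ from a finite set $\Sigma$ with probability $\pi(s\mid\omega)$. A {\em strategy} is a map $\sigma:\Sigma\to\A$. For any array $x(i,a,\omega)$, write
\[
\pi[x](i,\sigma)=\E_{\omega\sim\mu}\sum_{s\in\Sigma}\pi(s\mid\omega)\,x(i,\sigma(s),\omega).
\]
The value of $\pi$ to type $i$ is $V(\pi,i)=\max_\sigma\pi[u](i,\sigma)$. A direct menu $(\pi^i,t_i)_{i\in[n]}$ has revenue $\sum_if_it_i$. It is
\begin{itemize}
\item {\em incentive compatible (IC)} if $V(\pi^i,i)-t_i\ge V(\pi^j,i)-t_j$ for all $i,j$;
\item {\em individually rational (IR)} if $V(\pi^i,i)-t_i\ge\ub_i$ for all $i$;
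\item {\em responsive} if $\Sigma=\A$ and following the signal of $\pi^i$ is optimal for type $i$.
\end{itemize}
Let $R(\mu)$ be the optimal revenue of an IC and IR menu, and put $R^*=R(\mu)$.

Responsiveness costs nothing \citep{bbs}. Given any list of priced experiments, assign each type its favorite, and replace each signal by the action that this type would take. The item is as good as before for its owner, and no better for anyone else. We may also keep prices in $[0,1]$, by deleting items with negative prices and adding a free uninformative item. For a prior with finite support, an optimal responsive menu solves a linear program \citep{cv}.

\subsection{The Sampled Linear Program}

\begin{algorithm}[h]
\caption{The algorithm of \citet{li}}\label{alg}
{\bf Input:} a reported type $i$, the realized state, and a sample budget $K$.
\begin{algorithmic}[1]
\State Draw $K-1$ states from $\mu$, add the realized state, and shuffle to obtain $\omega_1,\dots,\omega_K$.
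\State Compute an optimal responsive menu $(\pi^j,t_j)_j$ for the uniform prior $\widehat\mu$ on these $K$ points.
\State Send a signal drawn from $\pi^i$ at the realized state, and charge $t_i$.
\end{algorithmic}
\end{algorithm}

The buyer evaluates each report by its expected price and by the experiment it induces, averaged over the auxiliary samples. As \citet{li} note, the price can be taken from an independent run, so that it reveals nothing about the state.

\begin{lemma}[\citealp{li}]\label{lem:ic}
For every $K$ and $\mu$, the menu induced by Algorithm~\ref{alg} is IC, IR and responsive. The revenue of a run, averaged over types, is $R(\widehat\mu)$.
\end{lemma}
\begin{proof}
Given the shuffled list, the realized state is a uniformly random entry. Hence the net utility of type $i$ from a fixed report and a fixed strategy is the expectation of the same quantity under $\widehat\mu$. The same holds for declining to buy and taking a fixed action. For every list, reporting truthfully and following the signal is at least as good as each alternative. Now take expectations.
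\end{proof}

\subsection{Parameters and Normalizations}\label{sec:norm}

Given $\varepsilon\in(0,1)$, let $L\ge2$ be the least integer with $20L\,2^{-L-1}\le\varepsilon$. For $0\le l\le L$, set
\[
\eta_l=2^{-l},\qquad\lambda_l=2^{l-L-1},
\]
so that $\eta_l\lambda_l=\lambda_0$, $\eta_L=2\lambda_0$ and $\lambda_L=1/2$. Also set
\[
\kappa=2L+2,\qquad T=2^\kappa=\lambda_0^{-2},\qquad\Lambda=2+2\ln(nT/\lambda_0),\qquad B=10\kappa\Lambda.
\]
For the upper bound we will assume that {\em $\Omega$ is finite and $f_i\ge\lambda_0/n$ for all $i$.} The following two changes arrange this, and together they move $R(\nu)$ by at most $4\lambda_0$ for every prior $\nu$.

First, mix $f$ with the uniform distribution at weight $\lambda_0$. Since prices lie in $[0,1]$, this moves $R(\nu)$ by at most $\lambda_0$.

Second, round all utilities down to multiples of $\lambda_0^2$. Take an IC and IR menu for either version of the utilities, add a free uninformative item, and offer it in the other version at prices $(1-\lambda_0)t_j$. If type $i$ now chooses item $j$, adding its two preference inequalities gives $\lambda_0(t_i-t_j)\le2\lambda_0^2$. It therefore pays at least $t_i-3\lambda_0$. After rounding, we merge states with the same utilities. This does not change $R(\nu)$, since an experiment can be averaged over each merged class. None of our bounds depends on $|\Omega|$.

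\subsection{Relaxed Menus and Decompositions}

Our signal sets will be disjoint unions of copies of $\A$. Let $\ob$ denote the obedient strategy, which takes the action named by the signal. A {\em relaxed menu} $\N=(\pi^j,t_j,U_j)_{j\in[n]}$ has prices $t_j\in[0,2]$, target utilities $U_i\ge\ub_i$, and nonnegative {\em slacks}
\[
M_j(i,\sigma):=U_i+t_j-\pi^j[u](i,\sigma)\ge0\qquad\text{for all }i,j,\sigma.
\]
Thus no type can exceed its target. Type $j$ falls short of its target on its own item by $\xi_j=M_j(j,\ob)$, and we penalize this shortfall by defining
\[
\val_\lambda(\N)=\sum_jf_j\,(t_j-\xi_j/\lambda).
\]
This is nondecreasing in $\lambda$. An optimal responsive menu, with $U_i$ the net utility of type $i$, is a relaxed menu with $\xi=0$ and value $R^*$.

For an array $Y$, let $\gamma_2(Y)$ be the least $\Gamma$ such that $Y(i,a,\omega)=\ip{c_{i,a}}{\Phi(\omega)}$ for some Euclidean vectors with $\|c_{i,a}\|\le\Gamma$ and $\|\Phi(\omega)\|\le1$. This is the usual factorization norm; see \citet{lmss}. A {\em decomposition} consists of an array $h(i,\omega)$, which does not depend on the action, and one array $Y_j(i,a,\omega)$ for each item $j$, such that
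\[
|h|\le\kappa,\qquad|Y_j|\le2\kappa,\qquad\gamma_2(Y_j)\le3\kappa\sqrt m.
\]
Decompositions form a compact convex set. The {\em remainder} for item $j$, and its size, are
\[
r_j=u-h-Y_j,\qquad\res_j(i,\sigma)=\big(\pi^j[r_j^2](i,\sigma)\big)^{1/2}.
\]
Both are at most $4\kappa$ in absolute value.

\section{Near-optimal Menus from Few Samples}\label{sec:main}

We can now state our results.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\varepsilon,\delta\in(0,1)$ and $\ell=\ln(3mn/\varepsilon\delta)$. If
\[
K\ \ge\ C\,\frac{m^{3/2}\ell^{6}+m\,\ell^{11}}{\varepsilon^2},
\]
then the menu induced by Algorithm~\ref{alg} is IC, IR and responsive, and its revenue is at least $R^*-\varepsilon$ with probability at least $1-\delta$.
\end{theorem}

For the lower bound, a {\em $K$-sample algorithm} knows $u$ and $f$. It receives a reported type, the realized state, and $K-1$ independent samples from $\mu$. It outputs a recommended action and a price.

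\begin{theorem}\label{thm:lb}
There is an absolute constant $c>0$ with the following property. For all $n\ge2$, $\varepsilon\in(0,c]$ and $m\ge c^{-1}\ln(1/\varepsilon)$, there exist $u$ and $f$ such that the following holds. If a $K$-sample algorithm induces, for every prior $\mu$, an IC, IR and responsive menu with expected revenue at least $R(\mu)-\varepsilon$, then
\[
K\ \ge\ \frac{c\,m}{\varepsilon^2\ln(1/\varepsilon)}\,\min\left\{n^2,\ \frac1{\varepsilon^2},\ \sqrt{\frac m{\ln(1/\varepsilon)}}\right\}.
\]
\end{theorem}

Since $R(\widehat\mu)\ge0$, taking $\delta=\varepsilon$ turns Theorem~\ref{thm:main} and \eqref{eq:old} into guarantees on expected revenue. The smaller of the two matches Theorem~\ref{thm:lb} up to logarithmic factors.

The upper bound treats the three terms of $u=h+Y_j+r_j$ differently. Sampling error in $h$ shifts all of a buyer's options equally, so it is harmless. Error in $r_j$ is covered by slack, which we can build into the menu at little cost. Error in $Y_j$ is reduced by reweighting the sample: changing the weights by a fraction $\eta$ leaves an error of about $m^{3/2}/(\eta K)$. We therefore split the sample into layers of mass $\eta=1/2,1/4,\dots$, each of which passes most of its error on to the next. Discounts on a layer of mass $\eta$ with error $\gamma$ cost about $\sqrt{\eta\gamma}$, which is $\sqrt{m^{3/2}/K}$ for every layer. All of this takes place in the analysis, and the algorithm is unchanged.

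\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ic} and Section~\ref{sec:norm}, it suffices to show for a normalized instance that $R(\widehat\mu)\ge R^*-10L\lambda_0$ with probability $1-\delta$. We use two lemmas, proved in later subsections. The first supplies the slack.

\begin{lemma}\label{lem:robust}
Let $\lambda\in[\lambda_0,1/2]$. Let $\N^\circ$ be a relaxed menu on signals $\Sigma^\circ$, with slacks $M^\circ$ and $\val_\lambda(\N^\circ)\ge R^*-\lambda$. Then there are a relaxed menu $\N$ on $\Sigma^\circ\sqcup\A$ and a decomposition such that $\val_\lambda(\N)\ge R^*-\lambda$, $\pi^j(s\mid\cdot)=\frac12\pi^{\circ j}(s\mid\cdot)$ for $s\in\Sigma^\circ$, and
\[
M_j(i,\sigma)\ge\frac\lambda{5B}\,\res_j(i,\sigma)+\frac14\min\{1,M_j^\circ(i,\sigma|_{\Sigma^\circ})\}\qquad\text{for all }i,j,\sigma.
\]
\end{lemma}

The second supplies the weights. Here $\|r\|_2$ is the norm in $L^2(\mu)$, and $C_1,C_2$ denote absolute constants.

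\begin{lemma}\label{lem:weights}
Let $\phi$ map $\Omega$ into a Euclidean unit ball, and let $\eta\in(0,1/2]$ and $\zeta\ge1$. There are weights $w_1,\dots,w_K$, depending on the sample, with $|w_k-1|\le\eta/3$ and the following property. For each fixed function $y=\ip c\phi+r$ on $\Omega$, with probability at least $1-8Ke^{-\zeta}$,
\[
\Big|\frac1K\sum_kw_k\,y(\omega_k)-\E_\mu y\Big|\le C_1\zeta^2\left(\frac{\|r\|_2}{\sqrt K}+\frac{\|c\|+\|r\|_\infty}{\eta K}\right).
\]
\end{lemma}

{\bf Step 1: One menu for each layer.}
Let $\N_0$ be an optimal responsive menu. For $l=1,\dots,L$, obtain $\N_l$ from $\N_{l-1}$ by Lemma~\ref{lem:robust} with $\lambda=\lambda_l$. We mark the data of $\N_l$ and of its decomposition with a superscript $l$. Its signal set $\Sigma_l$ has $(l+1)m$ elements.

Add to each $\N_l$ an uninformative item $j=0$, with price $t^l_0=\lambda_l$ and $Y^l_0=0$. Choose its state-independent signal laws so that $\pi^{l+1,0}=\frac12\pi^{l,0}$ on $\Sigma_l$. Its slacks are at least $\lambda_l$. Put $\theta_l=\lambda_l/(5B)$, and note that $\theta_l\res^l_j\le\lambda_l\le1$ always. Hence, for all $j\in\{0,\dots,n\}$,
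\begin{equation}\label{eq:slack}
\theta_l\,\res^l_j(i,\sigma)\le M^l_j(i,\sigma),\qquad\theta_l\,\res^l_j(i,\sigma'|_{\Sigma_l})\le4M^{l+1}_j(i,\sigma'),
\end{equation}
where the second inequality is for $l<L$.

{\bf Step 2: Weights between consecutive layers.}
Fix $1\le l<L$ and $j,j'\in\{0,\dots,n\}$, and consider the three items $(l,j)$, $(l,j')$ and $(l+1,j')$. Each has an experiment $\pi$ and arrays $h$, $Y=\ip{c_{i,a}}\Phi$ and $r$. Its {\em atoms} are the functions
\[
y_{s,i,a}(\omega)=\pi(s\mid\omega)\big(u(i,a,\omega)-h(i,\omega)\big)=\ip{c_{i,a}}{\pi(s\mid\omega)\Phi(\omega)}+\pi(s\mid\omega)\,r(i,a,\omega).
\]
The vector $(\pi(s\mid\omega)\Phi(\omega))_s$ has norm at most $1$. Let $\phi$ be the concatenation of these three vectors, divided by $\sqrt3$. Let $w^{l,j,j'}$ be the weights of Lemma~\ref{lem:weights} for $\eta=\eta_l$, and write $\dev(y)=\frac1K\sum_kw_k^{l,j,j'}y(\omega_k)-\E_\mu y$.

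Take $\zeta=\ln(C_2KL^2m^2n^3/\delta)$. With probability $1-\delta/2$, the bound of Lemma~\ref{lem:weights} holds for all $l,j,j'$ and all atoms. Cauchy--Schwarz then gives, for each of the three items and every $(i,\sigma)$,
\begin{equation}\label{eq:atoms}
\sum_s|\dev(y_{s,i,\sigma(s)})|\le A_1\,\res(i,\sigma)+\frac{A_2}{\eta_l},
\end{equation}
where $A_1=O(\zeta^2\sqrt{Lm/K})$ and $A_2=O(\zeta^2L\kappa m^{3/2}/K)$. We have $L,\kappa,\Lambda=O(\ell)$, $\zeta=O(\ell+\ln K)$ and $1/\lambda_0=O(\ell/\varepsilon)$. So, for large enough $C$, the assumption on $K$ ensures
\[
450BA_1\le\lambda_0,\qquad3A_2\le\lambda_0^2.
\]

Fix a type $i$ and strategies $\sigma$ on $\Sigma_l$ and $\sigma'$ on $\Sigma_{l+1}$. Let $z_l(\omega)=\sum_s\pi^{l,j}(s\mid\omega)u(i,\sigma(s),\omega)$. Define $z_{l+1}$ in the same way from item $(l+1,j')$ and $\sigma'$, and $z'$ from item $(l,j')$ and $\sigma'|_{\Sigma_l}$. Writing $h^l$ for $h^l(i,\cdot)$, we have
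\[
z_l-z_{l+1}=(z_l-h^l)-(z'-h^l)+\big[(z'-h^{l+1})-(z_{l+1}-h^{l+1})\big].
\]
The first two terms are sums of atoms of $(l,j)$ and of $(l,j')$. Since $\pi^{l+1,j'}=\frac12\pi^{l,j'}$ on $\Sigma_l$, the bracket is the sum of the atoms of $(l+1,j')$ over $\Sigma_l$, minus their sum over $\Sigma_{l+1}\setminus\Sigma_l$. By \eqref{eq:slack} and \eqref{eq:atoms},
\begin{align}
|\dev(z_l-z_{l+1})|&\le\frac{A_1}{\theta_l}\Big(M^l_j(i,\sigma)+\frac92M^{l+1}_{j'}(i,\sigma')\Big)+\frac{3A_2}{\eta_l}\nonumber\\
&\le\frac{\eta_lM^l_j(i,\sigma)+\eta_{l+1}M^{l+1}_{j'}(i,\sigma')}{10}+\frac{\lambda_0^2}{\eta_l}.\label{eq:dev}
\end{align}
The last layer needs no weights. There are at most $n(n+1)m^{(L+1)m}$ possible functions $z_L$. By Hoeffding's inequality, with probability $1-\delta/2$ they all satisfy
\begin{equation}\label{eq:last}
|\E_{\widehat\mu}z_L-\E_\mu z_L|\le\lambda_0/2=\lambda_0^2/\eta_L.
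\end{equation}
From now on, fix a sample for which \eqref{eq:dev} and \eqref{eq:last} hold.

{\bf Step 3: A menu for the sample.}
We offer one product for every tuple $(j_1,\dots,j_L)\in\{0,\dots,n\}^L$. Define
\[
W^0_k=0,\qquad W^l_k=(1-\eta_l)\,w_k^{l,j_l,j_{l+1}}\quad(1\le l<L),\qquad W^L_k=1-\eta_L.
\]
Since $|W^l_k-(1-\eta_l)|\le\eta_l/3$, these numbers are nondecreasing in $l$. At the sample point $\omega_k$, with probability $W^l_k-W^{l-1}_k$, the product announces $l$ and a signal from $\pi^{l,j_l}$. With the remaining probability $\eta_L$, it announces nothing. Its price is
\[
\sum_{l=1}^L(\eta_l-2\lambda_0)\,t^l_{j_l}-L\lambda_0.
\]
The all-zero tuple has price at most $0$, so every type is willing to buy.

Suppose that type $i$ buys a tuple, uses strategy $\sigma_l$ in layer $l$, and acts optimally when nothing is announced. Define $z_l$ as above, and let $S_l=\eta_lM^l_{j_l}(i,\sigma_l)$. Set $z_{L+1}=0$ and $S_0=S_{L+1}=0$. Summation by parts gives $\sum_l(W^l-W^{l-1})z_l=\sum_lW^l(z_l-z_{l+1})$. The buyer's net utility under $\widehat\mu$ is therefore, up to a term that depends only on $i$,
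\begin{equation}\label{eq:net}
\sum_{l=1}^L\big(2\lambda_0t^l_{j_l}-S_l+\err_l\big),
\end{equation}
where $\err_l=\frac1K\sum_kW^l_k\,(z_l-z_{l+1})(\omega_k)-(1-\eta_l)\E_\mu(z_l-z_{l+1})$. The term $\err_l$ depends only on the choices in layers $l$ and $l+1$. By \eqref{eq:dev} and \eqref{eq:last},
\[
|\err_l|\le(S_l+S_{l+1})/10+\lambda_0^2/\eta_l.
\]

{\bf Step 4: Revenue.}
Let the choices of type $i$ maximize \eqref{eq:net}. Replacing $(j_l,\sigma_l)$ by $(i,\ob)$ in a single layer cannot help. This replacement changes $S_l$ to $\eta_l\xi^l_i$, and the only errors it affects are $\err_{l-1}$ (if $l>1$) and $\err_l$. Bounding these errors before and after gives
\[
2\lambda_0(t^l_i-t^l_{j_l})\le\frac65\eta_l\xi^l_i-\frac45S_l+\frac15(S_{l-1}+S_{l+1})+\frac{3\lambda_0^2}{\eta_l}.
\]
Multiply by $\eta_l$ and sum over $l$. The coefficient of each $S_l\ge0$ is at most $-\frac45\eta_l+\frac15(2+\frac12)\eta_l<0$, so these terms can be dropped. Dividing by $2\lambda_0$, we obtain
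\[
\sum_l\eta_lt^l_{j_l}\ge\sum_l\eta_l\big(t^l_i-\xi^l_i/\lambda_l\big)-\frac32L\lambda_0.
\]
Type $i$ pays at least the left side minus $5L\lambda_0$, since $t^l_j\le2$. Averaging over $i$,
\[
R(\widehat\mu)\ge\sum_{l=1}^L\eta_l(R^*-\lambda_l)-\frac{13}2L\lambda_0\ge R^*-10L\lambda_0.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:robust}: Menus with Slack}

Put $\rho=1-\lambda\ge1/2$. A {\em deviation profile} $P$ assigns to each item $j$ a distribution $P_j$ over pairs $(i,\sigma)$. We write $\E_P$ for the average over $j\sim f$ and $(i,\sigma)\sim P_j$. Let $p(j,i)$ be the probability of type $i$ under $P_j$, and let $Q=\rho p$. Call $P$ {\em balanced} if $fQ\le f$ coordinatewise.

A {\em lift} of $Q$ is a nonnegative matrix $\bQ$ indexed by $[n]\times\A$, with $\sum_{a'}\bQ(i,a;i',a')=Q(i,i')$. It acts on arrays separately for each $\omega$. Given a lift, define
\[
v=u-\bQ u,\qquad d(i,\omega)=\max_av(i,a,\omega),\qquad\beta_i=\E_\mu d(i,\omega),\qquad D=\frac{\ip f\beta-\ip{f-fQ}\ub}\lambda.
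\]
The number $D$ is a dual bound on revenue. The next lemma, proved in Section~\ref{sec:core}, says that a small duality gap forces a good decomposition along nearly tight deviations.

\begin{lemma}\label{lem:core}
Let $\lambda\in[\lambda_0,1/2]$, let $P$ be balanced, and let $\bQ$ be a lift.
\begin{enumerate}
\item[(a)] $D\ge\val_\lambda(\N)$ for every relaxed menu $\N$, on any signal set. In particular, $D\ge R^*$.
\item[(b)] For every relaxed menu $\N$ on the signal set of $P$, some decomposition satisfies
\[
\E_P\,\res_j(i,\sigma)\le B\sqrt Z,\qquad\text{where }Z=\lambda^2+\E_PM_j(i,\sigma)+\lambda\big(D-\val_\lambda(\N)\big).
\]
\end{enumerate}
\end{lemma}

We obtain $\N$ from an equilibrium of a three-player game. Let $\theta=\lambda/(5B)$ and
\begin{align*}
\pen_j(i,\sigma)&=\theta\,\res_j(i,\sigma)+\tfrac14\min\{1,M^\circ_j(i,\sigma|_{\Sigma^\circ})\}\ \in[0,1],\\
\Lag(\pi,U)&=\sum_jf_j\,\pi^j[u](j,\ob)-\rho\,\E_P\,\pi^j[u](i,\sigma)-\ip{f-fQ}U.
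\end{align*}
\begin{itemize}
\item The first player chooses $U_i\in[\ub_i,3]$ and experiments $\tilde\pi^j$ with signals in the new copy of $\A$. This determines $\pi^j=\frac12\pi^{\circ j}+\frac12\tilde\pi^j$. The player maximizes $\Lag(\pi,U)$.
\item The second player chooses $P$ to maximize $\E_P\big[\pi^j[u](i,\sigma)-U_i+\pen_j(i,\sigma)\big]$.
\item The third player chooses a decomposition to minimize $\bar r=\E_P\,\res_j(i,\sigma)$.
\end{itemize}
The strategy sets are nonempty, compact, convex and finite-dimensional, and the objectives are continuous. The first two objectives are affine in the player's own choice, and $\bar r$ is convex in the decomposition. Such a game has a pure Nash equilibrium \citep{debreu}. Fix one, and set
\[
t_j=\max_{i,\sigma}\big\{\pi^j[u](i,\sigma)-U_i+\pen_j(i,\sigma)\big\}\le2.
\]
Then $M_j\ge\pen_j$ everywhere, which is the required slack. Since $f_j>0$, equality holds on the support of $P_j$. Thus
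\begin{equation}\label{eq:tight}
\E_PM\le\theta\bar r+\tfrac14\E_PM^\circ.
\end{equation}

{\bf The profile is balanced.}
The entries of $f-fQ$ sum to $\lambda$, so one of them is positive. Wherever an entry is positive, the first player sets $U_i=\ub_i$. Such a type can ignore the signal and obtain $\ub_i$, so $t_j\ge0$ for all $j$. Hence $\N=(\pi,t,U)$ is a relaxed menu.

If $(fQ)_i>f_i$ for some $i$, the first player sets $U_i=3$. Then $i$ never attains the maximum that defines $t_j$, so $(fQ)_i=0$, a contradiction. Therefore $P$ is balanced, and $\Lag(\pi,U)=\Lag(\pi,\ub)$.

{\bf The value is preserved.}
Substituting the definition of slack into $\Lag$ gives
\[
\Lag(\pi,U)=\lambda\val_\lambda(\N)+\rho\,\E_PM,
\]
and likewise for $\N^\circ$. Balance gives $\Lag(\pi^\circ,\ub)\ge\Lag(\pi^\circ,U^\circ)$.

Define a lift by letting $\bQ(j,a;i,a')$ be $\rho$ times the probability, under $P_j$, that the type is $i$ and $\sigma$ maps the new signal $a$ to $a'$. Then $\Lag(\tilde\pi,\ub)=\sum_jf_j\tilde\pi^j[v](j,\ob)-\ip{f-fQ}\ub$. The first player maximizes this over $\tilde\pi$, so it equals $\lambda D$. Since $\Lag$ is affine in $\pi$,
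\[
\lambda\val_\lambda(\N)+\rho\,\E_PM\ge\tfrac12\big(\lambda(R^*-\lambda)+\rho\,\E_PM^\circ\big)+\tfrac12\lambda D.
\]
Let $X=\frac\lambda2(D-R^*)+\frac18\E_PM^\circ$, which is nonnegative by Lemma~\ref{lem:core}(a). Using \eqref{eq:tight}, we get
\begin{equation}\label{eq:val}
\lambda\big(\val_\lambda(\N)-R^*\big)\ge X-\lambda^2/2-\theta\bar r.
\end{equation}
Together, \eqref{eq:tight} and \eqref{eq:val} give $Z\le\frac32\lambda^2+X+2\theta\bar r$. The third player does at least as well as the decomposition in Lemma~\ref{lem:core}(b), and $Z\ge\lambda^2$. So $\theta\bar r\le\lambda\sqrt Z/5\le Z/5$. It follows that $\theta\bar r\le\lambda^2/2+X/3$, and \eqref{eq:val} yields $\val_\lambda(\N)\ge R^*-\lambda$.\qed

\subsection{Proof of Lemma~\ref{lem:core}: A Random Walk on the Types}\label{sec:core}

Define a walk $(I_\tau,\sigma_\tau)_{\tau\ge0}$ as follows. From $(i,\sigma)$, it dies with probability $\lambda$, and moves to type $i'$ with probability $Q(i,i')$. Given this move, each action $\sigma(s)$ is independently replaced by $a'$ with probability $\bQ(i,\sigma(s);i',a')/Q(i,i')$. For each signal $s$, the pair $(I_\tau,\sigma_\tau(s))$ is then a Markov chain with kernel $\bQ$. All functions of the walk are zero after it dies.

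\medskip\noindent
{\bf Step 1: The drift of the slack.}
Let $\psi=d-v\ge0$ and $g_i=\beta_i+(QU)_i-U_i-\lambda t_i+\xi_i$. For the walk started at $(i,\sigma)$ and any item $j$,
\begin{align}
\E M_j(I_1,\sigma_1)-M_j(i,\sigma)&=(QU)_i-U_i-\lambda t_j+\pi^j[v](i,\sigma)\nonumber\\
&=g_i-\xi_i+\lambda(t_i-t_j)-\pi^j[\psi](i,\sigma).\label{eq:drift}
\end{align}
For $j=i$ and $\sigma=\ob$, the left side is at least $-\xi_i$. Hence $g_i\ge0$. Since $fQ\le f$ and $U\ge\ub$,
\begin{equation}\label{eq:gap}
0\le\ip fg=\ip f\beta-\ip{f-fQ}U-\lambda\val_\lambda(\N)\le\lambda\big(D-\val_\lambda(\N)\big).
\end{equation}
This proves (a).

Prices move slowly along the walk. Indeed, \eqref{eq:drift} implies $\lambda(t_j-t_i)_+\le M_j(i,\sigma)+g_i$. Under $\E_P$, the type $i$ has law $fp\le f/\rho$. So $\E_Pg_i\le2\ip fg$ and $\E_P(t_i-t_j)\le4\lambda$. With $\Delta_j=\sum_ip(j,i)(t_i-t_j)_+$, we conclude that
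\begin{equation}\label{eq:price}
\lambda\ip f\Delta\le4\lambda^2+\E_PM+2\ip fg\le4Z.
\end{equation}

\medskip\noindent
{\bf Step 2: The walk forgets its first step.}
Define the following nonnegative row vectors on $[n]$, each of mass at most $1$:
\[
q_i^\tau=Q^\tau(i,\cdot),\qquad\bar q_j^\tau=\sum_ip(j,i)\,q_i^\tau=q_j^{\tau+1}/\rho,\qquad o_{ji}^\tau=(q_i^\tau-2\bar q_j^\tau)_+.
\]
We claim that, coordinatewise,
\begin{equation}\label{eq:entropy}
\sum_{\tau<T}\E_P\,o^\tau_{ji}\le\Lambda f.
\end{equation}
The proof adapts the entropy argument of \citet{bdky}. Fix a coordinate $i'$, and evaluate all vectors there. Let $H(x)=x\ln(1/x)$. Apply the elementary inequality $(x-2y)_+\le x\ln(x/y)-x+y$ with $x=q^\tau_i$ and $y=\bar q^\tau_j$, and average over $i$. This gives
\[
\sum_ip(j,i)\,o^\tau_{ji}\le H(\bar q^\tau_j)-\sum_ip(j,i)H(q^\tau_i),
\]
where both sides vanish if $\bar q^\tau_j=0$. By concavity, $\rho H(\bar q^\tau_j)\le H(q_j^{\tau+1})$. Multiply by $\rho f_j$, sum over $j$ and $\tau<T$, and use $H(q^0_i)=0$:
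\[
\rho\sum_{\tau<T}\E_P\,o^\tau_{ji}\le\sum_if_iH(q^T_i)+\sum_{\tau<T}\sum_i(f-fQ)_iH(q^\tau_i).
\]
The weights on the right are nonnegative and sum to $1+\lambda T\le T$. Also, $fQ^T+\sum_{\tau<T}(f-fQ)Q^\tau=f$. Now use $H(x)\le x\ln(1/y)+y$ with $y=\lambda_0/(nT)$. The right side is at most $f_{i'}\ln(1/y)+\lambda_0/n\le\Lambda f_{i'}/2$, which proves \eqref{eq:entropy}.

Next, fix $j$ and $i$, and abbreviate $o^\tau=o^\tau_{ji}$. Then $o^0\le q^0_i$ and $o^\tau\le o^{\tau-1}Q$. We use this to {\em mark} the walk started at type $i$. It is marked at time $0$ with probability $o^0(i)$. A marked walk that arrives at $i'$ at time $\tau$ keeps its mark with probability $o^\tau(i')/(o^{\tau-1}Q)(i')$, and a lost mark is never regained. Marking depends only on the types visited and on independent coins. By induction, the distribution of $I_\tau$ splits as
\[
o^\tau\ \text{ on marked walks},\qquad q_i^\tau-o^\tau\le2\bar q^\tau_j\ \text{ on unmarked walks}.
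\]

\medskip\noindent
{\bf Step 3: The decomposition.}
Put $\tau_k=2^k-1$. For $0\le k<\kappa$, let
\[
F_k=u-\bQ^{2^k}u,\qquad F_k^*(i,\omega)=\max_aF_k(i,a,\omega),\qquad G_k=F_k^*-F_k.
\]
Then $|F_k|\le1$ and $0\le G_k\le2$. We also have $F_k=\sum_{\tau<2^k}(Q^\tau d-\bQ^\tau\psi)$. Since $d$ does not depend on the action and $\psi\ge0$, this gives
\begin{equation}\label{eq:G}
G_k\le\sum_{\tau<2^k}\bQ^\tau\psi.
\end{equation}
Set $h=\sum_kQ^{\tau_k}F_k^*$, so that $|h|\le\kappa$. Telescoping yields
\[
u=h-\sum_k\bQ^{\tau_k}G_k+\bQ^{T-1}u.
\]
The entry $(\bQ^{\tau_k}G_k)(i,a,\omega)$ is the expectation of $G_k$ at time $\tau_k$ for the chain started at $(i,a)$. Split it as $y_{jk}+r_{jk}$, where $y_{jk}$ comes from walks that are unmarked at time $\tau_k$, and $r_{jk}$ from those that are marked. Let $Y_j=-\sum_ky_{jk}$. Then $|Y_j|\le2\kappa$ and
\begin{equation}\label{eq:rem}
r_j=\bQ^{T-1}u-\sum_kr_{jk},\qquad0\le\bQ^{T-1}u\le\rho^{T-1}\le\lambda,
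\end{equation}
where the last inequality uses $T\ge\lambda^{-2}$.

To bound $\gamma_2(Y_j)$, fix $k$ and write $\bar q=\bar q_j^{\tau_k}$. Let $\nu_{i,a}(i',a')$ be the probability that the chain from $(i,a)$ is unmarked and at $(i',a')$ at time $\tau_k$. Then $y_{jk}(i,a,\omega)$ is the inner product of
\[
c_{i,a}=\Big(2\nu_{i,a}(i',a')\sqrt{m/\bar q(i')}\Big)_{i',a'}\quad\text{and}\quad\Phi(\omega)=\Big(\tfrac12G_k(i',a',\omega)\sqrt{\bar q(i')/m}\Big)_{i',a'},
\]
where $i'$ ranges over the support of $\bar q$. Clearly $\|\Phi(\omega)\|\le1$. Since $\sum_{a'}\nu_{i,a}(i',a')\le2\bar q(i')$ and $\nu_{i,a}$ has mass at most $1$, we have $\|c_{i,a}\|^2\le8m$. Summing over $k$ gives $\gamma_2(Y_j)\le3\kappa\sqrt m$. So we have defined a decomposition.

\medskip\noindent
{\bf Step 4: The remainder.}
Fix $k$, $j$ and a starting point $(i,\sigma)$. For $\tau\le\tau_{k+1}$, let $\mathcal E_\tau$ be the event that the walk is alive at time $\tau$ and was marked at time $\min\{\tau,\tau_k\}$. These events decrease with $\tau$, and $\mathcal E_\tau$ is determined by time $\tau$. Define
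\[
\chi=\sum_{\tau<\tau_{k+1}}\Pr[\mathcal E_\tau,\ I_\tau=\cdot\,]=\sum_{\tau<\tau_k}o^\tau+\sum_{\tau<2^k}o^{\tau_k}Q^\tau.
\]
Averaging the $2^k$ inequalities $o^{\tau_k}\le o^{\tau'}Q^{\tau_k-\tau'}$ over $\tau'\le\tau_k$ bounds the last sum by
\[
2^{-k}\Big(\sum_{\tau'\le\tau_k}o^{\tau'}\Big)\sum_{\tau<2^{k+1}}Q^\tau.
\]
The mass $|o^\tau|$ is nonincreasing in $\tau$. Hence \eqref{eq:entropy} and $fQ\le f$ give
\begin{equation}\label{eq:occ}
\E_P\,\chi\le3\Lambda f,\qquad\E_P\,|o^{\tau_k}|\le2^{-k}\Lambda.
\end{equation}

Since $M_j\ge0$ and $\mathcal E_{\tau+1}\subseteq\mathcal E_\tau$, the identity \eqref{eq:drift} implies
\[
\E\big[M_j(I_{\tau+1},\sigma_{\tau+1});\mathcal E_{\tau+1}\big]\le\E\big[M_j(I_\tau,\sigma_\tau)+g_{I_\tau}+\lambda(t_{I_\tau}-t_j)-\pi^j[\psi](I_\tau,\sigma_\tau);\ \mathcal E_\tau\big].
\]
Writing $t_{I_\tau}-t_i$ as a sum of increments shows that $\E[t_{I_\tau}-t_j;\mathcal E_\tau]\le(t_i-t_j)_++\ip\chi\Delta$. Using \eqref{eq:G}, and then summing the last display over $\tau<\tau_{k+1}$, we obtain
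\begin{align*}
\pi^j[r_{jk}](i,\sigma)&\le\sum_{\tau_k\le\tau<\tau_{k+1}}\E\big[\pi^j[\psi](I_\tau,\sigma_\tau);\mathcal E_\tau\big]\\
&\le M_j(i,\sigma)+\ip\chi g+2^{k+1}\lambda\big((t_i-t_j)_++\ip\chi\Delta\big).
\end{align*}
By \eqref{eq:gap}, \eqref{eq:price} and \eqref{eq:occ},
\[
\E_P\,\pi^j[r_{jk}]\le3\Lambda Z+2^{k+1}(1+3\Lambda)\,4Z\le35\cdot2^k\Lambda Z.
\]
On the other hand, $0\le r_{jk}(i,a,\omega)\le2|o^{\tau_k}|$. By Cauchy--Schwarz,
\[
\E_P\sqrt{\pi^j[r_{jk}^2]}\le\sqrt{2\,\E_P|o^{\tau_k}|\cdot\E_P\,\pi^j[r_{jk}]}\le\sqrt{70}\,\Lambda\sqrt Z.
\]
Finally, \eqref{eq:rem} and the triangle inequality give $\E_P\,\res\le\lambda+9\kappa\Lambda\sqrt Z\le B\sqrt Z$.\qed

\subsection{Proof of Lemma~\ref{lem:weights}: Self-balancing Weights}

Notation in this subsection is local. Let $\phi_k=(\phi(\omega_k)-\E_\mu\phi)/2$ and $r_k=r(\omega_k)-\E_\mu r$. These have mean zero, and $\|\phi_k\|\le1$. Put $\alpha=(\eta/(24\zeta))^2$. Starting from $S_0=0$, define
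\[
\tilde w_k=1-\alpha\ip{S_{k-1}}{\phi_k},\qquad S_k=S_{k-1}+\tilde w_k\phi_k.
\]
These numbers do not depend on $y$. To analyze them, run a second recursion backward from $x_K=2c$:
\[
z_k=\ip{x_k}{\phi_k}+r_k,\qquad x_{k-1}=x_k-\alpha z_k\phi_k.
\]
Direct substitution gives $\ip{x_k}{S_k}+\tilde w_kr_k=\ip{x_{k-1}}{S_{k-1}}+z_k$. Hence
\[
\sum_k\tilde w_k\big(y(\omega_k)-\E_\mu y\big)=\ip{x_K}{S_K}+\sum_k\tilde w_kr_k=\sum_kz_k.
\]
The vector $x_k$ depends only on $\omega_{k+1},\dots,\omega_K$. So $z_K,z_{K-1},\dots,z_1$ is a martingale difference sequence. Since $\alpha\le1/2$, we also have
\begin{equation}\label{eq:energy}
\|x_{k-1}\|^2\le\|x_k\|^2-2\alpha z_k(z_k-r_k)+\alpha^2z_k^2\le\|x_k\|^2-\frac\alpha2z_k^2+\alpha r_k^2.
\end{equation}

Let $b=2\|r\|_\infty$. Stop the martingale just after the running sum of $r_k^2$ first exceeds $2K\|r\|_2^2+\zeta b^2$. By a Chernoff bound, using $e^x\le1+2x$ on $[0,1]$, this happens with probability at most $e^{-\zeta}$. By \eqref{eq:energy}, the stopped sequence always satisfies
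\[
\sum z_k^2\le\Gamma^2:=2\|x_K\|^2/\alpha+4K\|r\|_2^2+2(\zeta+1)b^2.
\]
We may assume $\Gamma>0$. For $|x|\le1/2$ we have $e^{x-x^2}\le1+x$. Applying this to $x=\pm z_k/(2\Gamma)$, one step at a time, gives $\E\exp(\pm\sum z_k/(2\Gamma))\le e^{1/4}$ for the stopped sum. Therefore, with probability at least $1-4e^{-\zeta}$,
\begin{equation}\label{eq:mart}
\Big|\ip{x_K}{S_K}+\sum_k\tilde w_kr_k\Big|\le2\zeta\Gamma.
\end{equation}

It remains to control the weights. Condition on $\omega_k$, and apply \eqref{eq:mart} to the first $k-1$ samples, with terminal vector $\phi_k$ and $r=0$. This gives $|\tilde w_k-1|\le2\zeta\sqrt{2\alpha}\le\eta/8$, except with probability $4e^{-\zeta}$. If $|\tilde w_k-1|\le\eta/8$ for all $k$, let $w_k$ be $\tilde w_k$ divided by the average of $\tilde w_1,\dots,\tilde w_K$. Then $|w_k-1|\le\eta/3$. Otherwise, let all $w_k=1$. In the first case, \eqref{eq:mart} bounds the error in the lemma by $3\zeta\Gamma/K$, which has the claimed form. The total failure probability is at most $4(K+1)e^{-\zeta}$.\qed

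\subsection{Proof of Theorem~\ref{thm:lb}: A Matching Lower Bound}

Notation in this subsection is local. The instance is a chain of types, in which every odd type has a small extra use for a label $x$. The label is weakly correlated with one of many coins, and this makes it useful to the next type as well. A seller who knows the prior can remove the correlation cheaply. A seller with few samples cannot tell which coin to correct.

\medskip\noindent
{\bf The instance.}
Let $N$ be the largest even integer at most $\min\{n,\ c_1/\varepsilon,\ c_1(m/\ln(1/\varepsilon))^{1/4}\}$, for a small absolute constant $c_1$. If $c$ is small enough, then $N\ge2$. Put
\[
\gamma=\frac1{16N^2},\qquad\theta=\frac{48\varepsilon}N,\qquad J=\big\lceil24\gamma^{-2}\ln(8/\theta)\big\rceil,\qquad X=\lfloor m/4\rfloor.
\]
For small enough $c_1$, we have $\theta\le\gamma/2$, $\ln(8/\theta)\le2\ln(1/\varepsilon)$ and $J\le m/8$.

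A state consists of a bit $z$, a label $x\in[X]$ and coins $b\in\{\pm1\}^J$. Each map $\bk:[X]\to[J]$ defines a prior $\mu_\bk$. Under it, $z$ and $x$ are independent and uniform. Given them, the coins are independent, coin $\bk(x)$ has mean $\theta$, and the others are fair.

An action consists of a prediction of $z$ together with either a {\em bet} $(k,\pm)$ or a {\em guess} $x'\in[X]$. Its {\em score} for type $i\in[N]$ is the sum of two terms:
\begin{itemize}
\item The prediction scores $1$ if it is correct, and $0$ otherwise.
\item A bet scores $\pm b_k$. A guess scores $\gamma$ if $i$ is odd and $x'=x$, and $-1$ otherwise.
\end{itemize}
The utility is $v_i(1+\text{score})\in[0,1]$, where $v_i=(N+i)/(6N)$. Types follow the equal-revenue distribution $\Pr[\text{type}\ge i]=v_1/v_i$. There are $2(X+2J)\le m$ actions. To reach exactly $m$ and $n$, we add duplicate actions and duplicate types of probability zero.

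Let $\widetilde V(\pi,i)$ be the best expected score of type $i$ given $\pi$, and let $\pi^0$ be uninformative. In an IC and IR menu, with $t_0=0$, we have $t_i-t_{i-1}\le v_i(\widetilde V(\pi^i,i)-\widetilde V(\pi^{i-1},i))$. The revenue is $\sum_i(v_1/v_i)(t_i-t_{i-1})$, so it is at most
\begin{equation}\label{eq:chain}
v_1\Big(2-\widetilde V(\pi^0,1)+\sum_{i<N}\Delta_i\Big),\qquad\text{where }\Delta_i=\widetilde V(\pi^i,i)-\widetilde V(\pi^i,i+1).
\end{equation}
For even $i$ we always have $\Delta_i\le0$, because odd types score at least as much on every action.

\medskip\noindent
{\bf A seller who knows $\bk$.}
Let $\pi^N$ reveal the state. For $i<N$, let $\pi^i$ reveal $z$ with probability $i/N$, independently of everything else. For even $i$ it reveals nothing more, so guessing is useless and $\Delta_i=0$.

For odd $i$, let $\pi^i$ also reveal $x$. In addition, when $b_{\bk(x)}=1$, it reveals all the coins with probability $2\theta/(1+\theta)$. The coins are then revealed with total probability $\theta$, and otherwise they are conditionally fair. Hence $\Delta_i=(1-\theta)\gamma\ge\gamma-\theta/4$.

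We now price these experiments. We have $\widetilde V(\pi^j,i)\in[a_j,a_j+2\gamma]$, where $a_j=\frac12+\frac j{2N}$ for $j<N$ and $a_N=2$. So the increments $e_{ij}=v_i(\widetilde V(\pi^j,i)-\widetilde V(\pi^{j-1},i))$ satisfy
\[
e_{i+1,j}-e_{ij}\ge\frac1{6N}\cdot\frac1{2N}-\frac{4\gamma}3=0.
\]
Set $t_i=\sum_{j\le i}e_{jj}$. Moving from item $j-1$ to item $j$ changes the net utility of type $i$ by $e_{ij}-e_{jj}$. This is nonnegative for $j\le i$ and nonpositive for $j>i$. So the menu is IC and IR, and it attains \eqref{eq:chain}.

\medskip\noindent
{\bf A seller with few samples.}
Suppose that $K\le c_2X/(\theta^2\ln(1/\theta))$, for a small absolute constant $c_2$. Draw $\bk$ uniformly, and fix an odd $i$. By responsiveness, type $i$ does best by following the algorithm's recommendation. Type $i+1$ can follow it too, except that it replaces each guess $x'$ by the bet $(\bk(x'),+)$. This replacement loses nothing when the guess is wrong. Thus
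\[
\Delta_i\le\E_{\mu_\bk}\big[(\gamma-b_{\bk(x)})\,\mathbf 1\{\text{the guess $x$ is recommended}\}\big].
\]
Average over $\bk$, and condition on $z$, $x$ and the $K-1$ auxiliary samples. Let $p$ be the posterior distribution of $\bk(x)$. The pair $(\bk(x),b)$ has conditional law $p_k2^{-J}(1+\theta b_k)$. Given $b$, the recommendation is independent of $\bk$. Moreover,
\[
\sum_kp_k(1+\theta b_k)(\gamma-b_k)=\gamma-\theta-(1-\theta\gamma)\ip pb.
\]
So, with $b$ now uniform on $\{\pm1\}^J$, the conditional expectation is at most
\begin{equation}\label{eq:post}
\E_b\big(\gamma-\theta-(1-\theta\gamma)\ip pb\big)_+\le\gamma-\theta+\Pr_b\big[\ip pb>\gamma/2\big].
\end{equation}

Let $S_k$ be the sum of coin $k$ over the auxiliary samples with label $x$. Then $p_k$ is proportional to $\exp(S_k\operatorname{artanh}\theta)$. If all $|S_k|\le1/(4\theta)$, then all $p_k\le3/J$. In that case, Hoeffding's inequality bounds the probability in \eqref{eq:post} by $\exp(-\gamma^2J/24)\le\theta/8$.

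Given $\bk$ and $x$, each $S_k$ is a sum of independent terms in $\{0,\pm1\}$. Its variance is at most $K/X$, and its mean lies between $0$ and $K\theta/X\le1/(8\theta)$. By Bernstein's inequality,
\[
\Pr\Big[\max_k|S_k|>\frac1{4\theta}\Big]\le2J\exp\left(-\frac1{128K\theta^2/X+11\theta}\right)\le2J\theta^5\le\frac\theta8.
\]
Here we take $c_2$ and $c$ small, and use $\theta\le24c$ and $J\le\theta^{-3}$.

It follows that $\E_\bk\Delta_i\le\gamma-3\theta/4$ for each of the $N/2$ odd types. Comparing the two sellers through \eqref{eq:chain}, the algorithm loses on average at least
\[
v_1\cdot\frac N2\cdot\frac\theta2\ge\frac{N\theta}{24}=2\varepsilon.
\]
It therefore violates its revenue guarantee on some $\mu_\bk$. Hence $K>c_2X/(\theta^2\ln(1/\theta))=\Omega\big(mN^2/(\varepsilon^2\ln(1/\varepsilon))\big)$, which is the stated bound.\qed

\section{Conclusion}\label{sec:concl}

We showed that the sampled linear program of \citet{li} is $\varepsilon$-optimal with $\widetilde O(m^{3/2}/\varepsilon^2)$ samples. With their bound and our lower bound, this makes the program sample-optimal, up to logarithmic factors, among algorithms that are IC, IR and responsive. Two questions remain. We have not optimized the logarithmic factors, and they matter when $n$ is exponentially large. Also, our lower bound uses responsiveness. That property is free for a seller who knows the prior, but a seller who only samples it might gain from signals that the buyer must decode using their own knowledge of the prior.

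\end{document}
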